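\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem*{thmnonumber}{Theorem}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\poly}{poly}

\title{Tight Bounds for Learning Low Degree Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the number of adaptive rounds that a randomized algorithm needs to learn a hidden hypermatching on $n$ vertices with a given budget of edge-detecting queries. For every budget $q=n^{1+\varepsilon}$ between $Cn\log n$ and $2^n$, where $C$ is an absolute constant, this number is
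\[
\Theta\left(\log n\cdot\frac{\log(2+1/\varepsilon)}{\log(2+\varepsilon)}\right).
\]
Thus $\Theta(\log n\log\log n)$ rounds are necessary and sufficient with the optimal $O(n\log n)$ queries, and $\Theta(\log n)$ rounds are necessary and sufficient with $\poly(n)$ queries. Balkanski, Hanguir and Wang (COLT 2022) gave an algorithm with $O(n\log^5n)$ queries and $O(\log^3n)$ rounds, and a lower bound of $\Omega(\log\log n)$ rounds.

We also find the exact exponent for non-adaptively learning hypergraphs of fixed maximum degree $\Delta\ge2$ and fixed edge size ratio $\rho$. The query complexity is $\Theta(n^{\lfloor(\Delta-1)\rho\rfloor+1})$, up to one logarithmic factor when $\Delta=2$. The previous upper bound was $O(n^{\rho\Delta+1}\log^2n)$.
\end{abstract}

\section{Introduction}

An edge-detecting query to a hidden hypergraph asks whether a chosen set of vertices contains an edge. Such a query models a pooled experiment in which several substances are mixed and one sees only whether some group of them reacts \cite{Torney,AC}. Two resources matter when the hypergraph is to be recovered: the number of experiments, and the number of sequential rounds into which they are batched.

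General hypergraphs require a number of queries that is exponential in the size of their edges \cite{AC}. Balkanski, Hanguir and Wang \cite{BHW} showed that hypermatchings, whose edges are pairwise disjoint but of arbitrary sizes, are much easier. They can be learned with $O(n\log^5n)$ queries in $O(\log^3n)$ rounds, or with $O(n^3\log^3n)$ queries in $O(\log n)$ rounds. In the other direction, $\Omega(n\log n)$ queries are needed by counting, and \cite{BHW} proved that $\Omega(\log\log n)$ rounds are needed with $\poly(n)$ queries. These results leave an exponential gap in the number of rounds, and they do not say whether saving queries costs rounds.

\begin{center}
\emph{How many rounds are needed to learn a hypermatching with a given number of queries?}
\end{center}

\paragraph{Our results.} We answer this question for all budgets, starting at a constant multiple of the counting bound. For $q=n^{1+\varepsilon}$, let
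\[
\Phi(n,q)=\log n\cdot\frac{\log(2+1/\varepsilon)}{\log(2+\varepsilon)}.
\]

\begin{thmnonumber}
There is a constant $C$ such that, for $Cn\log n\le q\le2^n$, hypermatchings can be learned with high probability using $q$ queries and $O(\Phi(n,q))$ rounds. In particular, $O(n\log n)$ queries and $O(\log n\log\log n)$ rounds suffice.
\end{thmnonumber}

The matching lower bound holds even if the whole budget is available again in each round.

\begin{thmnonumber}
There is a constant $c>0$ such that, for $n\log n\le q\le2^n$, every algorithm with at most $c\,\Phi(n,q)$ rounds and at most $q$ queries per round has success probability $e^{-\Omega(\log^2n)}$ on some hypermatching.
\end{thmnonumber}

Consequently, $O(\log n)$ rounds are achievable if and only if $q\ge n^{1+\Omega(1)}$. The factor $\log\log n$ cannot be removed even with $n\exp(\log^{0.99}n)$ queries. The following table compares the bounds on the number of rounds.

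\begin{center}
\begin{tabular}{l|cc|c}
Queries & Upper bound in \cite{BHW} & Lower bound in \cite{BHW} & This paper\\ \hline
$Cn\log n$ & none & $\Omega(\log\log n)$ & $\Theta(\log n\log\log n)$\\
$Cn\log^5n$ & $O(\log^3n)$ & $\Omega(\log\log n)$ & $\Theta(\log n\log\log n)$\\
$\poly(n)$ & $O(\log n)$ & $\Omega(\log\log n)$ & $\Theta(\log n)$
\end{tabular}
\end{center}

For hypergraphs of maximum degree $\Delta\ge2$ whose edge sizes differ by a factor of at most $\rho$, a non-adaptive algorithm with $O((2n)^{\rho\Delta+1}\log^2n)$ queries is given in \cite{BHW}. For fixed $\Delta$ and $\rho$, we save a factor of at least $n^\rho$ and show that the new exponent is optimal.

\begin{thmnonumber}
Fix $\rho\ge1$ and $\Delta\ge3$. The number of non-adaptive queries needed to learn $\rho$-near-uniform hypergraphs of maximum degree $\Delta$ with probability $2/3$ is $\Theta(n^{\lfloor(\Delta-1)\rho\rfloor+1})$. For $\Delta=2$ the same holds, except that our upper bound has an extra factor $\log n$.
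\end{thmnonumber}

\paragraph{Technical overview.} Our algorithms start from the approach of \cite{BHW}: learn the edges in order of size, using random samples that contain exactly one edge. Once the edges of size below $s$ are removed, at most $n/s$ edges remain. About $q$ samples then isolate all edges of size up to $s\log q/\log(n/s)$. Iterating this map takes $\Theta(\Phi(n,q))$ phases. The difficulty is that an edge is isolated many times, while $O(n\log n)$ queries only pay for decoding it a constant number of times on average. For large edges, we detect duplicates cheaply by first learning the intersection of each isolated edge with a common random set. For small edges even this is too expensive. There we raise the sampling rate slowly, let each step miss a constant fraction of its edges, and show that the backlog stays bounded.

The hard instance for the lower bound consists, as in \cite{BHW}, of levels of edges of increasing size. In \cite{BHW} the size is squared at each level, so that a round reveals nothing about later levels. With near-linear budgets our sizes must grow by factors $1+o(1)$, and then the learner does discover many edges of later levels. We therefore track the fraction of candidate edges that lie in some informative query. A query containing many new candidates of the current size is almost surely positive because of the current level. An entropy argument shows that the remaining queries cover few candidates of a slightly larger size, however they are chosen. A Kruskal--Katona type inequality then prevents the losses from accumulating over the rounds.

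For $\Delta\ge2$, the cost of isolating an edge $e$ is governed by the edges that lie almost entirely inside $e$. There are at most $\lfloor(\Delta-1)\rho\rfloor$ of them, and in the worst case each costs a factor $n$.

\paragraph{Related work.} The closest work is \cite{BHW}, and we know of no later improvement of its bounds on rounds or of its non-adaptive bound. Ordinary matchings can be learned with $O(n\log n)$ randomized non-adaptive queries \cite{ABKRS}. A hypermatching is the same as a monotone read-once DNF. Monotone read-once formulas are learnable with polynomially many sequential membership queries \cite{AHK}, and Bshouty \cite{Bshouty} proved hardness of parallel learning for several classes of formulas. General hypergraphs are treated in \cite{AC,ABM}, and random hypergraphs in \cite{ART,PT}. Trade-offs between rounds and queries for learning partitions, with different oracles, appear in \cite{BMS,CDS}.

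Lower bounds in which each round uncovers one level of a random partition go back to Karp, Upfal and Wigderson \cite{KUW}. We use the standard random design for group testing (see \cite{AJS}) and a special case of an entropy inequality of Cryan, Guo and Mousa \cite{CGM}. Our non-adaptive lower bound forces a query to keep a large set while omitting a few specific vertices, in the spirit of the lower bounds for few large edges in \cite{ABM}.

\section{Preliminaries}

A hypergraph $H$ is a family of nonempty subsets, called edges, of a known set $V$ of $n$ vertices. We assume that no edge contains another, since otherwise the larger edge affects no query. The oracle returns $Q_H(S)=1$ if $S$ contains an edge, in which case $S$ is \emph{positive}, and $Q_H(S)=0$ otherwise. The queries of a round may depend only on the answers from earlier rounds and on the learner's random bits. A non-adaptive algorithm has one round. We say that $H$ has maximum degree $\Delta$ if every vertex is in at most $\Delta$ edges, and that it is $\rho$-near-uniform if $|e|\le\rho|f|$ for all $e,f\in H$. A hypermatching, denoted by $M$, has maximum degree $1$. There are $2^{\Omega(n\log n)}$ hypermatchings, so learning them with constant probability takes $\Omega(n\log n)$ queries.

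Logarithms are natural, $\ell=\log n$, and $n$ is sufficiently large. High probability means probability at least $1-1/n$. A \emph{$p$-sample} of a set contains each of its elements independently with probability $p$. We use three standard inequalities.
\begin{itemize}
\item (Chernoff) A binomial variable $X$ with mean $\mu$ satisfies $\P(X\le\mu/2)\le e^{-\mu/8}$, $\P(X\ge2\mu)\le e^{-\mu/3}$, and $\P(X\ge2\mu+x)\le e^{-x}$ for $x\ge 0$.
\item (McDiarmid \cite{McD}) If $Y$ is a function of $N$ independent variables and changing one variable changes $Y$ by at most $a$, then $\P(Y\ge\E Y+x)\le\exp(-2x^2/(Na^2))$ for $x\ge0$.
\item (Harris \cite{Harris}) For decreasing events determined by a $p$-sample, the probability that all occur is at least the product of their probabilities.
\end{itemize}

\section{Learning Hypermatchings}\label{sec:matchings}

Section~\ref{sec:alg} gives the algorithm and Section~\ref{sec:hard} gives the matching lower bound. Two auxiliary proofs are in Appendix~\ref{app}.

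\subsection{Learning algorithm for hypermatchings}\label{sec:alg}

\begin{definition}
A set $S$ \textbf{isolates} an edge $e$ if $e$ is the only edge contained in $S$.
\end{definition}

A collection of sets that isolates every edge is called a unique-edge covering family in \cite{BHW}. Throughout this subsection, $V'$ denotes $V$ minus the vertices of the edges learned so far. The edges inside $V'$ are exactly the unlearned ones. Since edges are disjoint, a $p$-sample of $V'$ isolates an unlearned edge $e$ with probability at least
\begin{equation}\label{eq:iso}
p^{|e|}\Big(1-\sum_{f\text{ unlearned}}p^{|f|}\Big).
\end{equation}

\paragraph{Finding the trace of an isolated edge.} Our basic subroutine finds the intersection of an isolated edge with a given set $Z$. With $Z=V$ it finds the edge itself. It runs group testing and then verifies the result with the single-vertex deletion test of \cite{BHW}.

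\begin{algorithm}[H]
\caption{$\textsc{FindTrace}(S,Z,k)$, for a positive set $S$, a set $Z\subseteq V$ and a real $k\ge1$}
\begin{algorithmic}[1]
\STATE Draw $\lceil40k\ell\rceil$ independent $\frac1{2k}$-samples $D_i$ of $S\cap Z$ and query all sets $S\setminus D_i$
\STATE $X\leftarrow(S\cap Z)\setminus\bigcup\{D_i:Q_M(S\setminus D_i)=1\}$
\STATE \textbf{if} $X=\emptyset$ or $|X|>k$ \textbf{then return} None
\STATE \textbf{if} $Q_M(S\setminus\{v\})=0$ for all $v\in X$ \textbf{then return} $X$ \textbf{else return} None
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:trace}
\textsc{FindTrace} uses two rounds and $O(k\ell)$ queries. If it returns a set $X$, then $S$ isolates an edge $e$ and $X=e\cap Z$. Conversely, if $S$ isolates $e$ and $1\le|e\cap Z|\le k$, then it returns $e\cap Z$ with probability at least $1-n^{-9}$.
\end{lemma}

\begin{proof}
The cost is clear. If $Q_M(S\setminus\{v\})=0$, then $v$ lies in every edge inside $S$. So if $X$ is returned, disjointness implies that $S$ isolates an edge $e$, and $X\subseteq e\cap Z$. Whenever $S$ isolates $e$, every positive set $S\setminus D_i$ contains $e$, so $X\supseteq e\cap Z$.

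For the converse, fix $v\in(S\cap Z)\setminus e$. Each $D_i$ contains $v$ and avoids $e$ with probability at least $\frac1{2k}\cdot\frac12$. Hence $v\in X$ with probability at most $n^{-10}$, and we take a union bound over $v$.
\end{proof}

\paragraph{Learning the small edges.} For $t\ge0$ let
\[
s_t=(1+1/\ell)^t,\qquad\theta_t=\frac{s_t}{4n},\qquad p_t=\theta_t^{1/s_t},\qquad N_t=\lceil64/\theta_t\rceil,
\]
and let $T=O(\ell\log\ell)$ be the least integer with $s_T\ge2\ell^{10}$. Note that $\theta_t\le\ell^{10}/n$ for $t\le T$.

\begin{algorithm}[H]
\caption{\textsc{FindSmallEdges}, learns all edges of size at most $\ell^{10}$}
\begin{algorithmic}[1]
\FOR{$t=0,\dots,T-1$}
\STATE Draw and query $N_t$ independent $p_t$-samples of $V'$
\STATE Run $\textsc{FindTrace}(S,V,s_{t+1})$ on all positive samples $S$ in parallel
\STATE Record the returned edges and remove their vertices from $V'$
\ENDFOR
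\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:small}
\textsc{FindSmallEdges} uses $O(\ell\log\ell)$ rounds. With probability $1-O(n^{-2})$, it makes $O(n\ell)$ queries and learns every edge of size at most $\ell^{10}$.
\end{lemma}

\begin{proof}
Each step takes three rounds. Define the \emph{weight} of $e$ at time $t$ as $w_t(e)=p_t^{|e|}=\theta_t^{|e|/s_t}$. We begin with two deterministic estimates.

First, suppose $|e|\le s_{t+1}$. Then $w_{t+1}(e)\ge\theta_{t+1}\ge\theta_t$ and
\[
\log\frac{w_{t+1}(e)}{w_t(e)}=\frac{|e|}{s_{t+1}}\left(\frac{\log(1/\theta_t)}{\ell}+\log(1+1/\ell)\right)\le2.
\]
Therefore
\begin{equation}\label{eq:growth}
\theta_t\le w_{t+1}(e)\le8w_t(e)\qquad\text{if }|e|\le s_{t+1}.
\end{equation}

Second, let $G_t$ be the total weight at time $t$ of all edges with $|e|>s_t$. Each of them has $w_t(e)\le\theta_t\le|e|/(4n)$. If $\tau\le T$ is the last time with $|e|>s_\tau$, then $|e|/s_{\tau-i}\ge1+i/\ell$. Since $\theta_{\tau-i}\le n^{-1/2}$, this gives $w_{\tau-i}(e)\le\exp(-i/2)|e|/(4n)$. Summing, and using $\sum_e|e|\le n$, we get
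\begin{equation}\label{eq:G}
G_t\le\frac14\qquad\text{and}\qquad\sum_{t=0}^TG_t\le1.
\end{equation}

Let $F_t$ be the total weight at time $t$ of the edges that are unlearned after steps $0,\dots,t-1$. We maintain the invariant
\begin{equation}\label{eq:inv}
F_t\le\frac12,\qquad\text{and}\qquad w_t(e)\le8\ell\theta_t\ \text{ for every unlearned }e.
\end{equation}
It holds for $t=0$, when all weights are at most $\theta_0=1/(4n)$. Condition on a history for which it holds at time $t<T$. Call an unlearned edge \emph{due} if $|e|\le s_{t+1}$, and \emph{missed} if it is due and no sample of step $t$ isolates it. By \eqref{eq:iso}, a due edge is missed with probability at most
\[
\exp(-N_tw_t(e)/2)\le\exp(-32w_t(e)/\theta_t).
\]
By \eqref{eq:growth} this is at most $\exp(-4)<1/32$. With probability $1-O(n^{-8})$, all of the following hold.
\begin{enumerate}
\item[(a)] Every due edge that is not missed is learned. This follows from Lemma~\ref{lem:trace}.
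\item[(b)] Every missed edge has $w_t(e)\le\ell\theta_t$. This follows from the last display and a union bound.
\item[(c)] The total weight $Y$ at time $t$ of the missed edges is at most $F_t/32+n^{-1/3}/8$. Indeed, $\E Y\le F_t/32$. A sample isolates at most one edge, so changing one sample changes $Y$ by at most $8\ell\theta_t$. Now apply McDiarmid's inequality, noting that $N_t(8\ell\theta_t)^2=O(\ell^{12}/n)$.
\item[(d)] At most $2N_tF_t+9\ell$ samples are positive, since each is positive with probability at most $F_t$.
\end{enumerate}
By (a), every edge that remains unlearned is missed or has size greater than $s_{t+1}$. So \eqref{eq:growth} and (b) give the second part of \eqref{eq:inv} at time $t+1$. Also \eqref{eq:growth} and (c) give
\begin{equation}\label{eq:rec}
F_{t+1}\le G_{t+1}+F_t/4+n^{-1/3},
\end{equation}
which is at most $1/2$. Thus, with probability $1-O(n^{-2})$, (a)--(d) hold in all steps and \eqref{eq:inv} holds at time $T$. An edge of size at most $\ell^{10}\le s_T/2$ has $w_T(e)\ge\theta_T^{1/2}>8\ell\theta_T$, so it has been learned.

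Summing \eqref{eq:rec} and using \eqref{eq:G} gives $\sum_tF_t=O(1)$. Moreover $N_t=O(n/s_t)$ and $\sum_t1/s_t\le\ell+1$. By (d), the number of queries is at most
\[
\sum_{t<T}\Big(N_t+(2N_tF_t+9\ell)\cdot O(s_t\ell)\Big)=O(n\ell)+O(n\ell)\sum_{t<T}F_t+\poly(\ell)=O(n\ell).\qedhere
\]
\end{proof}

\paragraph{Learning the large edges.} The next procedure has a budget of $O(nL)$ queries. It uses a short trace as a name for each isolated edge, so that the edge is decoded only once.

\begin{algorithm}[H]
\caption{$\textsc{FindLargeEdges}(s,L)$, learns the remaining edges if all have size at least $s$}
\begin{algorithmic}[1]
\WHILE{$s\le n$}
\STATE $\theta\leftarrow s/(4n)$,\quad $\alpha\leftarrow\min\{2,\,1+\log(Ls)/(4\ell)\}$,\quad $z\leftarrow\min\{1,100\ell/s\}$
\STATE Draw and query $N=\lceil20\ell\sqrt{Ls}/\theta\rceil$ independent $\theta^{1/s}$-samples of $V'$
\STATE Draw a $z$-sample $Z$ of $V'$ and run $\textsc{FindTrace}(S,Z,4zs)$ on all positive samples $S$ in parallel
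\STATE For each distinct returned set, pick one sample $S$ that produced it and run $\textsc{FindTrace}(S,V,8s)$, all in parallel
\STATE Record the returned edges, remove their vertices from $V'$, and set $s\leftarrow\alpha s$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:large}
Suppose that $L\ge\ell$, $s\ge1$, $Ls\ge\ell^{10}$, and all unlearned edges have size at least $s$. Then \textsc{FindLargeEdges} uses $O(\ell\log(2+\ell/\log L))$ rounds. With probability $1-O(n^{-2})$, it makes $O(nL)$ queries and learns all remaining edges.
\end{lemma}

\begin{proof}
Each phase takes five rounds. At the start of a phase, $y=\log(Ls)$ lies between $\log L$ and $\log L+\ell$, and the phase increases it by $\log\alpha\ge(\alpha-1)/2=\min\{1/2,y/(8\ell)\}$. So there are $O(\ell)$ phases with $y\ge4\ell$ and $O(\ell\log(2+\ell/\log L))$ phases with $y<4\ell$. In particular, there are $O(\ell\log\ell)$ phases.

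Consider a phase in which all unlearned edges have size at least $s$. There are at most $n/s$ of them, so the sum in \eqref{eq:iso} is at most $1/4$. Since $\theta\ge n^{-2}$, a sample isolates a given edge of size at most $\alpha s$ with probability at least $\theta^\alpha/2\ge\theta/(2\sqrt{Ls})$. With probability at least $1-n^{-9}$, every such edge is therefore isolated by some sample. Also, with probability at least $1-n^{-9}$, every unlearned edge satisfies
\[
z|e|/2\le|e\cap Z|\le2z|e|.
\]
This is trivial if $z=1$, and follows from the Chernoff bounds otherwise.

Assume both events. An edge of size at most $\alpha s\le2s$ has $1\le|e\cap Z|\le4zs$, so its trace is returned in line 4 except with probability $n^{-9}$. Conversely, every returned set is the trace of an isolated edge with $|e\cap Z|\le4zs$, and hence with $|e|\le8s$. Distinct returned sets correspond exactly to distinct edges, because traces are nonempty and edges are disjoint. So line 5 makes one call for each of these edges, and each call returns its edge except with probability $n^{-9}$. With probability $1-O(n^{-8})$, all edges of size at most $\alpha s$ are thus learned, and the hypothesis holds for the next phase.

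When all phases succeed, each edge $e$ is responsible for at most one call in line 5 over the whole run, at a cost of $O(s\ell)=O(|e|\ell)$. These calls cost $O(n\ell)$ in total. Since $zs\le100\ell$, lines 3 and 4 cost
\[
O(N\ell^2)=O\big(nL\ell^3/\sqrt{Ls}\big)=O(nL/\ell^2)
\]
per phase, and $O(nL)$ in total.
\end{proof}

\paragraph{The main algorithm for hypermatchings.} We now combine the two procedures.

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that, for every $q$ with $Cn\log n\le q\le2^n$, some algorithm with at most $q$ queries and $O(\Phi(n,q))$ rounds learns every hypermatching with high probability.
\end{theorem}

\begin{proof}
Suppose first that $q\le n^{10}$, and let $L=q/(Cn)\ge\ell$. Then $\log L\le\varepsilon\ell\le2\log L$, so $\Phi(n,q)=\Theta(\ell\log(2+\ell/\log L))$. If $L\ge\ell^{10}$, run $\textsc{FindLargeEdges}(1,L)$. Otherwise $\Phi(n,q)=\Theta(\ell\log\ell)$, and we run \textsc{FindSmallEdges} followed by $\textsc{FindLargeEdges}(\ell^{10},L)$. By Lemmas~\ref{lem:small} and~\ref{lem:large}, this takes $O(\Phi(n,q))$ rounds, and with high probability it learns $M$ with $O(nL)$ queries. Take $C\ge1$ to be at least the absolute constant in the last bound, and abort if the budget is about to be exceeded.

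For $q>n^{10}$ the algorithm of \cite{BHW} suffices, and we recall why. Let $\alpha=\varepsilon/4>2$. For $s=1,\alpha,\alpha^2,\ldots\le n$, draw $\lceil20\ell n^{2\alpha}\rceil$ independent $(s/4n)^{1/s}$-samples of $V'$. By \eqref{eq:iso}, they isolate all unlearned edges of size at most $\alpha s$ with probability at least $1-n^{-9}$. For each sample $S$, query $S$ and all sets $S\setminus\{v\}$. If $S$ is positive, then $\{v\in S:Q_M(S\setminus\{v\})=0\}$ is the isolated edge if there is one, and is empty otherwise. This takes at most $1+\ell/\log\alpha=O(\Phi(n,q))$ rounds, where we use $\varepsilon\le n$. The number of queries is $O(\ell^2n^{1+\varepsilon/2})$, which is at most $q$.
\end{proof}

\subsection{Hardness of learning hypermatchings}\label{sec:hard}

For a finite set $W$ and a family of sets $\cF$, let $\mu_k^W(\cF)$ be the probability that a uniformly random $k$-subset of $W$ belongs to $\cF$. We omit $W$ when it is fixed. For a family $\cL$, let $\dn\cL=\bigcup_{S\in\cL}2^S$. Note that $\mu_k^W(\dn\cL)$ is nonincreasing in $k$.

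\paragraph{A covering inequality.} For a random $k$-subset $A$ of $W$, let $\KL(A)$ be the relative entropy of its law with respect to $\mu_k$. The following lemma is the uniform case of the entropy contraction in \cite{CGM}. Its second statement is a known consequence of the Kruskal--Katona theorem \cite{BT}. Appendix~\ref{app} contains a short proof.

\begin{lemma}\label{lem:contract}
Let $1\le a\le b\le|W|$. If $B$ is a random $b$-subset of $W$ with any law and $A$ is a uniformly random $a$-subset of $B$, then $\KL(A)\le\frac ab\KL(B)$. Moreover, $\mu_a(\dn\cL)\ge\mu_b(\dn\cL)^{a/b}$ for every family $\cL$.
\end{lemma}

The next lemma limits the progress made in one round. In our application, $\cC$ is the family of candidate edges that the learner has already examined.

\begin{lemma}\label{lem:cover}
Let $1\le a\le b\le|W|$ and $0<\gamma<1$, and let $\cC$ be any family of sets. Let $\cL$ consist of at most $N$ sets $S$, each with $\mu_a(2^S\setminus\cC)\le\gamma$. If $\beta=\mu_b(\dn\cL)>0$, then
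\[
\left(1-\frac{\mu_a(\cC)}{\beta}\right)\log\frac1\gamma\ \le\ \frac ab\log\frac N\beta+\log2.
\]
\end{lemma}

\begin{proof}
Write $\cL=\{S_1,S_2,\dots\}$. Let $B$ be uniform among the $b$-subsets of $W$ in $\dn\cL$, let $I$ be the least index with $B\subseteq S_I$, and let $A$ be a uniform $a$-subset of $B$. The law of $B$ is pointwise at most $\mu_b/\beta$, so $\P(A\in\cC)\le\mu_a(\cC)/\beta$.

Fix $i$ with $\pi_i=\P(I=i)>0$. Given $I=i$, the set $B$ is uniform on a family of measure $\beta\pi_i$. Lemma~\ref{lem:contract} gives
\[
\KL(A\mid I=i)\le\frac ab\log\frac1{\beta\pi_i}.
\]
On the other hand, the family $2^{S_i}\setminus\cC$ has measure at most $\gamma$, and it contains $A$ with conditional probability $\P(A\notin\cC\mid I=i)$. Applying the data processing inequality to its indicator gives
\[
\KL(A\mid I=i)\ge\P(A\notin\cC\mid I=i)\log\frac1\gamma-\log2.
\]
Average both bounds over $i$, and use $\sum_i\pi_i\log(1/\pi_i)\le\log N$.
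\end{proof}

\paragraph{The construction.} Until the proof of Theorem~\ref{thm:lower}, assume that $q=n^{1+\varepsilon}$ with $\ell^{-1/4}\le\varepsilon\le n^{1/100}$. Let $d_1=\lceil\ell\rceil$ and define
\[
\delta_j=\varepsilon+\frac{\log d_j}{\ell},\qquad b_j=\lceil(1+30\delta_j)d_j\rceil,\qquad d_{j+1}=\lceil(1+\delta_j)b_j\rceil.
\]
Since $\delta_jd_j\ge1$, we have
\begin{equation}\label{eq:ratio}
d_{j+1}\le(1+31\delta_j)^2d_j.
\end{equation}
Let $R$ be the largest integer with $d_{R+2}\le n^{1/10}$. The following estimate is verified in Appendix~\ref{app}.

\begin{claim}\label{cl:R}
We have $1\le R\le\ell^2$ and $R=\Omega(\Phi(n,q))$.
\end{claim}

For $1\le j\le R+1$, \emph{level $j$} consists of $m_j=\lfloor n/d_{j+1}^4\rfloor\ge\lfloor n^{3/5}\rfloor$ labeled edges of size $d_j$. The $d_i$ are strictly increasing integers, so
\begin{equation}\label{eq:vol}
\sum_{i=j}^{R+1}m_id_i\le n\sum_{k\ge d_{j+1}}k^{-3}\le\frac n{d_{j+1}^2}.
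\end{equation}
In particular, the edges use at most $n/2$ vertices. The hypermatching $M$ is obtained by choosing all the labeled edges uniformly at random, subject to being pairwise disjoint. We also set
\[
\eta=\exp(-\sqrt\ell),\qquad K=4(\log q+\ell^2),\qquad\gamma_j=K/m_j.
\]

\paragraph{The knowledge of the learner.} We give the learner extra information, chosen so that what it knows always has the following form.

\begin{definition}
A \textbf{state} at time $j\le R+1$ consists of a family $\cL$ of at most $(j-1)q$ vertex sets, and of the labels and values of some \textbf{revealed} edges, which include all edges of levels below $j$. The other edges are \textbf{hidden}. The state stands for the event that the revealed edges have these values and no hidden edge belongs to $\dn\cL$. Let $W$ be the set of vertices outside the revealed edges. The state is \textbf{good} if
\begin{enumerate}
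\item[(G1)] $\mu_{d_j}^W(\dn\cL)\le2\eta$, and
\item[(G2)] for each $i\ge j$, at most $8(j-1)\eta m_i$ edges of level $i$ are revealed.
\end{enumerate}
\end{definition}

Fix a good state at time $j$ that has positive probability, and condition on its event. By (G2) and $R\le\ell^2$, at least $m_j/2$ edges of level $j$ are hidden.

Suppose that $U$ is obtained from $W$ by deleting the vertices of some edges of levels $j$ and above. Then $|U|\ge n/2$. By \eqref{eq:vol}, a uniform $k$-subset of $W$ with $k\le d_{j+1}$ meets $W\setminus U$ with probability at most $2k/d_{j+1}^2\le1/2$. Hence, for every family $\cF$,
\begin{equation}\label{eq:ground}
\mu_k^U(\cF)\le2\mu_k^W(\cF)\qquad\text{for }k\le d_{j+1}.
\end{equation}

Now let $e$ be a hidden edge of level $i\ge j$. Condition on all other edges, and let $U$ be the set of vertices outside them. Then $e$ is uniform among the $d_i$-subsets of $U$ that are not in $\dn\cL$. By \eqref{eq:ground} and (G1), $\mu_{d_i}^U(\dn\cL)\le\mu_{d_j}^U(\dn\cL)\le4\eta\le1/2$. So, for every family $\cF$,
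\begin{equation}\label{eq:cond}
\mu_{d_i}^U(\cF\setminus\dn\cL)\ \le\ \P(e\in\cF\mid\text{all other edges})\ \le\ 2\mu_{d_i}^U(\cF).
\end{equation}

Call a query $S$ \emph{heavy} if $\mu_{d_j}^W(2^S\setminus\dn\cL)>\gamma_j$, and \emph{light} otherwise. This depends only on $S$ and the state. We first show that level $j$ makes the heavy queries positive.

\begin{lemma}\label{lem:heavy}
Given a good state at time $j$, a heavy query contains an edge of level $j$ with probability at least $1-(n+1)\exp(-K/4)$.
\end{lemma}

\begin{proof}
Let $S$ be heavy, let $\cF$ be the family of $d_j$-subsets of $S\cap W$ that are not in $\dn\cL$, and let $\mu=\mu_{d_j}^W(\cF)>K/m_j$. For $v\in W$, let $x_v$ be the fraction of the members of $\cF$ that contain $v$, and write $x(A)=\sum_{v\in A}x_v$. Then
\[
x(W)=d_j\qquad\text{and}\qquad x_v\le\frac{d_j}{|W|\mu}\le\frac{2d_jm_j}{nK}\le\frac1K.
\]
In particular, $a_v=\exp(Kx_v)-1$ is at most $2Kx_v$.

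Let $O$ be the union of the hidden edges. We claim that $\P(x(O)>1/2)\le\exp(-K/4)$. Let $e$ be a hidden edge of level $i$. By \eqref{eq:cond}, given all other edges, $e$ contains a fixed nonempty set $A$ with probability at most $2(2d_i/n)^{|A|}\le(4d_i/n)^{|A|}$. Expanding $\exp(Kx(e))=\prod_{v\in e}(1+a_v)$ gives
\[
\E[\exp(Kx(e))\mid\text{all other edges}]\le\prod_{v\in W}\Big(1+\frac{4d_ia_v}n\Big)\le\exp(8Kd_jd_i/n).
\]
By averaging, the same bound holds given any subset of the other edges. Exposing the hidden edges one at a time and using \eqref{eq:vol}, we obtain
\[
\E\exp(Kx(O))\le\exp(8Kd_j/d_{j+1}^2)\le\exp(K/4).
\]
The claim follows from Markov's inequality.

Let $e_1,\dots,e_h$ be the hidden edges of level $j$, where $m_j/2\le h\le n$. Let $\pi_r$ be the probability that none of $e_1,\dots,e_r$ is in $\cF$. Condition on all edges other than $e_r$, and let $U$ be the set of vertices outside them. If $x(O\setminus e_r)\le1/2$, then at least half of the members of $\cF$ lie inside $U$. In that case $\mu_{d_j}^U(\cF)\ge\mu/2$, and by \eqref{eq:cond} the conditional probability of $e_r\in\cF$ is at least $\mu/2$. Since $x(O\setminus e_r)\le x(O)$, the claim gives
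\[
\pi_r\le(1-\mu/2)\pi_{r-1}+\exp(-K/4).
\]
Hence $\pi_h\le\exp(-\mu h/2)+h\exp(-K/4)\le(n+1)\exp(-K/4)$.
\end{proof}

Next we show that the light queries cover few candidates for the later levels.

\begin{lemma}\label{lem:light}
Given a good state at time $j\le R$, let $\cL'$ be obtained by adding at most $q$ light queries to $\cL$. Then $\mu_{d_{j+1}}^W(\dn\cL')\le\eta$.
\end{lemma}

\begin{proof}
Suppose not. All measures below are over $W$, and we write $\delta=\delta_j\ge\ell^{-1/4}$. By Lemma~\ref{lem:contract},
\[
\beta:=\mu_{b_j}(\dn\cL')\ge\eta^{b_j/d_{j+1}}\ge\eta^{1/(1+\delta)}.
\]
Together with (G1), this gives
\[
\mu_{d_j}(\dn\cL)/\beta\le2\eta^{\delta/(1+\delta)}\le2\exp(-\ell^{1/4}/2)\le1/\ell.
\]
We have $\log(1/\gamma_j)\le\ell$ and $\log(1/\gamma_j)-2\ge\ell-4\log d_{j+1}-\log K-3$. The last expression is at least $\ell/2$, because $d_{j+1}\le n^{1/10}$ and $K\le8(1+\varepsilon)\ell^2\le n^{1/50}$. It is also at least $(1-5\delta)\ell$. Indeed, \eqref{eq:ratio} gives $\log d_{j+1}\le\delta\ell+62\delta$, and $\log K=O(\delta+\log\ell)=o(\delta\ell)$. Thus
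\begin{equation}\label{eq:gamma}
\log(1/\gamma_j)-2\ge\ell\cdot\max\{1/2,\,1-5\delta\}.
\end{equation}

Apply Lemma~\ref{lem:cover} to $\cL'$ with $\cC=\dn\cL$, $a=d_j$, $b=b_j$, $\gamma=\gamma_j$ and $N=\ell^2q$. Its hypothesis holds for the new sets because they are light, and for $S\in\cL$ because $2^S\subseteq\cC$. We obtain
\[
\log(1/\gamma_j)-2\le\frac{\log q+2\log\ell+\sqrt\ell}{1+30\delta}\le\frac{1+2\delta}{1+30\delta}\,\ell.
\]
If $\delta\ge1/10$, then the right side is less than $\ell/2$. If $\delta<1/10$, then $(1-5\delta)(1+30\delta)\ge1+10\delta$, so it is less than $(1-5\delta)\ell$. Both cases contradict \eqref{eq:gamma}.
\end{proof}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for $n\log n\le q\le2^n$. For every randomized algorithm with at most $c\,\Phi(n,q)$ rounds and at most $q$ queries per round, there is a hypermatching that it learns with probability at most $e^{-\Omega(\log^2n)}$.
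\end{theorem}

\begin{proof}
If $\varepsilon>n^{1/100}$, then $\Phi(n,q)=O(1)$. For small $c$ the algorithm makes no query, and the statement follows by counting. If $\varepsilon<\ell^{-1/4}$, we raise $\varepsilon$ to $\ell^{-1/4}$. This only helps the algorithm, and it changes $\Phi$ by at most a constant factor because $\varepsilon\ge1/\ell$. So we may use the construction above. By Claim~\ref{cl:R} and averaging, it suffices to bound the success probability on the random $M$ of a deterministic algorithm with $R$ rounds.

We run the algorithm against a modified oracle. The state at time $1$ has $\cL=\emptyset$ and no revealed edge, so it is good. In round $j$, the oracle does the following.
\begin{enumerate}
\item It adds the light queries of the round to $\cL$, obtaining $\cL'$.
\item It reveals all edges of level $j$, and all hidden edges contained in a light query. Together with $\cL'$, this defines the state at time $j+1$.
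\item It answers $1$ to every heavy query. It answers $1$ to a light query if and only if that query contains a revealed edge.
\end{enumerate}
Light queries are always answered correctly. The sequence of states up to time $j$ determines all earlier answers, and hence the queries of round $j$ and which of them are light. Given this sequence, a possible next state occurs exactly when its newly revealed edges have the stated values and its hidden edges lie in no light query. By induction, conditioning on the sequence of states is therefore the same as conditioning on the event of the last state.

Say that round $j$ \emph{fails} if some heavy query contains no edge of level $j$, or if the new state is not good. Failure is determined by the states up to time $j+1$. Suppose that the state at time $j$ is good. By Lemma~\ref{lem:heavy}, the first kind of failure has probability at most $q(n+1)\exp(-K/4)=(n+1)\exp(-\ell^2)$. The new state always satisfies (G1), by Lemma~\ref{lem:light} and \eqref{eq:ground}.

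For (G2), consider a hidden edge of level $i>j$. By \eqref{eq:cond}, \eqref{eq:ground} and Lemma~\ref{lem:light}, given all other edges it is revealed with probability at most
\[
2\mu_{d_i}^U(\dn\cL')\le2\mu_{d_{j+1}}^U(\dn\cL')\le4\eta.
\]
So the number of newly revealed edges of level $i$ is stochastically dominated by a binomial variable with parameters $m_i$ and $4\eta$. It exceeds $8\eta m_i$ with probability at most $\exp(-\eta m_i)\le\exp(-\sqrt n)$. Since $R\le\ell^2$, the probability that some round fails is $e^{-\Omega(\ell^2)}$.

If no round fails, then all answers are correct, so the algorithm behaves as it does against $Q_M$. Its output is determined by the sequence of states, and it can be correct only if it has at most $n$ edges. The final state is good, so some edge of level $R+1$ is hidden. By \eqref{eq:cond}, this edge is one of $n$ given sets with probability at most $2n/\binom{\lceil n/2\rceil}{d_{R+1}}$. This is $e^{-\Omega(\ell^2)}$, since $\ell\le d_{R+1}\le n^{1/10}$.
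\end{proof}

\section{Learning Low-Degree Near-Uniform Hypergraphs}

Fix an integer $\Delta\ge2$ and a real $\rho\ge1$, and let
\[
\kappa=\lfloor(\Delta-1)\rho\rfloor.
\]
In this section, implicit constants may depend on $\Delta$ and $\rho$. The hidden hypergraph $H$ is $\rho$-near-uniform and has maximum degree $\Delta$. As in \cite{BHW}, the learner is given $\Delta$, $\rho$ and the maximum edge size $d$, and bounds are for the worst value of $d$.

\paragraph{Isolating an edge.} Let $k=\lceil d/\rho\rceil$. All edge sizes lie in $[k,\rho k]$, so there are at most $m=\Delta n/k$ edges. We use $p$-samples with $p=(2m)^{-1/k}$. The next proof starts from the same correlation bound as \cite{BHW}, and then separates the edges that nearly lie inside $e$ from the others.

\begin{lemma}\label{lem:isolate}
A $p$-sample of $V$ isolates any given edge $e\in H$ with probability $\Omega\big((k/n)^\rho k^{-\kappa}\big)$.
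\end{lemma}

\begin{proof}
The sample contains $e$ with probability at least $(2m)^{-\rho}=\Omega((k/n)^\rho)$. Given this, Harris's inequality shows that it contains no other edge with probability at least $\prod_{f\ne e}(1-u_f)$, where $u_f=p^{|f\setminus e|}$. Let $y_f=|f\cap e|/k$. The degree bound gives $\sum_{f\ne e}y_f\le(\Delta-1)\rho$. Choose a constant $y^*<1$ with $(\kappa+1)y^*>(\Delta-1)\rho$.

At most $\kappa$ edges $f\neq e$ have $y_f\ge y^*$. Since $f\not\subseteq e$, each of them has $1-u_f\ge1-p\ge1-2^{-1/k}\ge1/(2k)$.

For every other edge $f\ne e$, we have $|f\setminus e|\ge(1-y_f)k$, and hence
\[
u_f\le(2m)^{y_f-1}\le\min\Big\{2^{y^*-1},\ y_f+\frac1{2m}\Big\}.
\]
The second bound follows from the convexity of $y\mapsto(2m)^{y-1}$ on $[0,1]$. So these $u_f$ are bounded away from $1$ and have sum at most $(\Delta-1)\rho+1/2$. Since $1-u\ge\exp(-u/(1-u))$, the product of their factors is $\Omega(1)$.
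\end{proof}

\begin{theorem}\label{thm:degree}
Let $1/n\le\xi\le1/3$. There is a non-adaptive algorithm that learns $H$ with probability at least $1-\xi$. It makes $O(n^{\kappa+1}\log(1/\xi))$ queries if $\Delta\ge3$, and $O(n^{\kappa+1}\log n\log(1/\xi))$ queries if $\Delta=2$. Conversely, for every $\Delta\ge2$, every non-adaptive algorithm with success probability at least $2/3$ makes $\Omega(n^{\kappa+1})$ queries.
\end{theorem}

\begin{proof}
\emph{The algorithm.} Let $x=n/k\ge1$. By Lemma~\ref{lem:isolate} and a union bound, a collection of
\[
N=O\big(x^\rho k^\kappa\log(2m/\xi)\big)=O\big(n^\kappa x^{\rho-\kappa}\log(2x)\log(1/\xi)\big)
\]
independent $p$-samples isolates every edge with probability at least $1-\xi/2$. We query all samples. With further queries in the same round, we compute for each positive sample $S$ a set $X(S)$ that is contained in an edge and that equals $e$ if $S$ isolates $e$. The inclusion-maximal sets $X(S)$ are then exactly the edges of $H$. As in \cite{BHW}, we output them.

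If $\Delta\ge3$, query $S\setminus\{v\}$ for every sample $S$ and every $v\in S$. Let $X(S)=\{v\in S:Q_H(S\setminus\{v\})=0\}$, which is the intersection of all edges inside $S$. Here $\kappa\ge\lfloor2\rho\rfloor>\rho$, so $x^{\rho-\kappa}\log(2x)=O(1)$. The number of queries is $O(nN)=O(n^{\kappa+1}\log(1/\xi))$.

If $\Delta=2$, query $S\setminus D_i$ for every sample $S$ and $\lceil C'd\ell\rceil$ independent $\frac1{2d}$-samples $D_i$ of $S$. Let $X(S)$ be $S$ minus the union of those $D_i$ for which $S\setminus D_i$ is positive. If $S$ isolates $e$, then $X(S)\supseteq e$. For any fixed edge $e\subseteq S$, the calculation in Lemma~\ref{lem:trace} shows that $X(S)\subseteq e$ except with probability $n^{1-C'/4}$. Since $N\le\poly(n)$, a large constant $C'$ makes the total failure probability of this step at most $1/(2n)\le\xi/2$. The number of queries is
\[
O(Nk\ell)=O\big(n^{\kappa+1}x^{\rho-\kappa-1}\log(2x)\,\ell\log(1/\xi)\big).
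\]
This gives the claimed bound, because $\kappa+1>\rho$.

\emph{The lower bound.} Let $h=\lfloor n/(2\rho)\rfloor$ and $d=\lfloor\rho h\rfloor\le n/2$. Arrange a set $B$ of $d-1$ vertices on a cycle, and lay $\kappa$ arcs $B_1,\dots,B_\kappa$ of $h-2$ vertices each end to end around it. Since
\[
\kappa(h-2)\le(\Delta-1)(\rho h-2)\le(\Delta-1)(d-1),
\]
every vertex of $B$ is in at most $\Delta-1$ arcs. Take disjoint pairs $\{u_i,v_i\}$, $0\le i\le\kappa$, outside $B$. Let $H_0$ and $H_1$ both have the edges $B_i\cup\{u_i,v_i\}$ for $1\le i\le\kappa$. Add the edge $B\cup\{u_0\}$ to $H_0$, and the edge $B\cup\{v_0\}$ to $H_1$. Both hypergraphs have maximum degree $\Delta$, edge sizes in $[h,\rho h]$, and maximum edge size $d$. In each of them, every edge has a vertex that lies in no other edge.

Apply one uniformly random permutation of $V$ to both hypergraphs, and choose one of them as the target by a fair coin. A query $S$ has different answers in the two only if it contains $B$ and omits a vertex from each of the $\kappa+1$ pairs. If $|V\setminus S|=r$, this has probability at most
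\[
\Big(1-\frac rn\Big)^{d-1}2^{\kappa+1}\Big(\frac r{n-d+1}\Big)^{\kappa+1}\le\exp\Big(-\frac{r(d-1)}n\Big)\Big(\frac{4r}n\Big)^{\kappa+1}.
\]
Since $d=\Omega(n)$, this is $O(n^{-\kappa-1})$ uniformly in $r$. Given the permutation and the algorithm's random bits, if no query has different answers then the output does not depend on the coin. Hence an algorithm with $q$ non-adaptive queries succeeds with probability at most $1/2+O(q/n^{\kappa+1})$.
\end{proof}

\appendix

\section{Missing Analysis for Hypermatchings (Section~\ref{sec:matchings})}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
Let $X_1,\dots,X_b$ be a uniformly random ordering of $B$, and let $\mathsf H$ denote Shannon entropy. Then
\[
\KL(\{X_1,\dots,X_k\})=g_1+\dots+g_k,\qquad\text{where }g_k=\log(|W|-k+1)-\mathsf H(X_k\mid X_1,\dots,X_{k-1}).
\]
For the first statement it suffices to show that $g_k\le g_{k+1}$ for $k<b$. Fix the values of $X_1,\dots,X_{k-1}$. Then $X=X_k$ and $Y=X_{k+1}$ are distinct, and they have the same law $P$ on a set of size $r=|W|-k+1$. Compare the law of $Y$ given $X=x$ with the distribution $P(y)/(1-P(x))$ on $y\ne x$. Gibbs' and Jensen's inequalities give
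\[
\mathsf H(Y\mid X)\le\E\log\frac{1-P(X)}{P(Y)}\le\mathsf H(X)+\log\Big(1-\sum_xP(x)^2\Big)\le\mathsf H(X)+\log\frac{r-1}r.
\]
Averaging over $X_1,\dots,X_{k-1}$ yields $g_k\le g_{k+1}$.

For the second statement, assume $\mu_b(\dn\cL)>0$ and let $B$ be uniform among the $b$-subsets of $W$ in $\dn\cL$. Then $\KL(B)=\log(1/\mu_b(\dn\cL))$. Since $A$ always lies in $\dn\cL$, we have $\KL(A)\ge\log(1/\mu_a(\dn\cL))$. Now apply the first statement.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:R}]
Since $d_{j+1}\ge(1+\ell^{-1/4})d_j$, we have $R\le\ell^2$. For the lower bound, note that $d_{R+3}>n^{1/10}$.

Suppose $\varepsilon\le1$. By \eqref{eq:ratio}, $\delta_{j+1}\le(1+62/\ell)\delta_j$. Also $\delta_1\le1.01\varepsilon$ and $\delta_{R+3}>\varepsilon+1/10$. Hence
\[
R+2\ge\frac\ell{62}\log\frac{\varepsilon+1/10}{1.01\varepsilon}=\Omega(\ell\log(2+1/\varepsilon)).
\]
Suppose $1<\varepsilon\le n^{1/100}$. Then $\delta_j\le2\varepsilon$ for $j\le R+2$, and $\log(d_{R+3}/d_1)\ge\ell/11$. By \eqref{eq:ratio},
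\[
R+2\ge\frac{\ell}{22\log(1+62\varepsilon)}=\Omega\Big(\frac\ell{\log(2+\varepsilon)}\Big).
\]
In both cases the explicit lower bound on $R+2$ is at least $4$ for large $n$. So $R\ge1$ and $R\ge(R+2)/2=\Omega(\Phi(n,q))$.
\end{proof}

\end{document}
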